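\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tg}{\widetilde{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Signed Estimator for Triangle Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit the theorem of Kallaugher and Price on estimating the
  number of triangles in a graph from a nonadaptive sample of its
  edges. Their algorithm samples at logarithmically many scales,
  estimates how many triangles each vertex lies in, and treats heavy
  and light vertices separately. We give a short proof that needs none
  of these steps. It samples at one scale and gives every triangle the
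  same four-term weight. One of the terms is negative, and it cancels
  the excess correlation between triangles that share a vertex.

  The proof also removes the logarithmic factors from the sample
  bound. The same weight recovers their refined triangle bound and
  their bound for arbitrary subgraphs of constant size, again without
  the logarithmic factors.
\end{abstract}

\section{Introduction}

How many edges of a graph must one keep in order to estimate its number
of triangles? We consider this question for \emph{nonadaptive
sampling}. Before seeing the input $G=(V,E)$, the algorithm draws a
random set of vertex pairs. It keeps the edges that fall in this set,
and its cost is the expected number of edges kept. Such an algorithm
makes one pass over a stream, is indifferent to the order of the edges,
and can process deletions.

Let $G$ have $m$ edges and $T$ triangles, with at most $\Delta_V$
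triangles through any vertex and at most $\Delta_E$ through any edge. As
in~\cite{KP17}, the algorithm is given these two bounds and a guess
$\Tg>0$, which is intended to be a lower bound on $T$ but may fail to be
one. Throughout, $0<\eps\le1$ and $0<\delta\le1/2$.

\paragraph{Streaming algorithms for triangle counting.}
The streaming problem goes back to~\cite{BKS02}, and in the worst case it
requires $\Omega(m)$ space~\cite{BOV13}. Figure~\ref{fig:bounds} lists
bounds that do better when the triangles are spread out. Sampling edges
independently~\cite{TKMF09,TKM11} was improved upon by coloring the
vertices and keeping monochromatic edges~\cite{PT12}. Kallaugher and
Price~\cite{KP17} introduced the parameter $\Delta_V$, gave a
three-term upper bound, and showed that sampling algorithms need each of
the three terms. The term $m/T^{2/3}$ is necessary even for linear
sketches~\cite{KKP18}.

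Jayaram and Kallaugher~\cite{JK21} later found a much simpler algorithm
for insertion-only streams. It checks every arriving edge against the
wedges stored so far. This adaptivity lets it avoid the $m/T^{2/3}$ term,
but it also places the algorithm outside the sampling model. To our
knowledge, the original proof is the only previous proof of the sampling
theorem.

\begin{figure}[t]
  \centering
  \renewcommand{\arraystretch}{1.5}
  \begin{tabular}{|l|l|l|}
    \hline
    Paper & Fraction of edges kept & Model\\
    \hline\hline
    \cite{JK21} & $\frac{\sqrt{\Delta_V}}{T}+\frac{\Delta_E}{T}$ & Insertion only\\
    \hline
    \cite{TKMF09,TKM11} & $\frac{1}{T^{1/3}}+\frac{\Delta_E}{T}$ & Sampling\\
    \cite{PT12} & $\frac{1}{T^{1/2}}+\frac{\Delta_E}{T}$ & Sampling\\
    \cite{KP17} & $\frac{1}{T^{2/3}}+\frac{\sqrt{\Delta_V}\log T}{T}+\frac{\Delta_E\log T}{T}$ & Sampling\\
    \hline
    Theorem~\ref{thm:main} & $\frac{1}{T^{2/3}}+\frac{\sqrt{\Delta_V}}{T}+\frac{\Delta_E}{T}$ & Sampling\\
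    \hline
  \end{tabular}
  \caption{Upper bounds, up to constant factors, for fixed $\eps$ and
    $\delta$ and a guess $\Tg=\Theta(T)$.}
  \label{fig:bounds}
\end{figure}

\paragraph{Our results.}
We give a short proof of the main theorem of~\cite{KP17}, in the
following stronger form.

\begin{restatable}[Triangle estimation]{theorem}{mainthm}
  \label{thm:main}
  There is a nonadaptive sampling algorithm that keeps
  \[
    O\left(\frac{m\log\frac1\delta}{\eps^2}
    \left(\frac{1}{\Tg^{2/3}}+\frac{\sqrt{\Delta_V}}{\Tg}
    +\frac{\Delta_E}{\Tg}\right)\right)
  \]
  edges in expectation and behaves as follows with probability at least
  $1-\delta$. If $\Tg\le T$, it returns a number within $\eps T$ of $T$.
  Otherwise it either returns such a number or reports that $\Tg>T$.
\end{restatable}

Theorem~1 of~\cite{KP17} is this statement with the last two terms
multiplied by $\log\Tg$. Our complete proof is in
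Appendices~\ref{app:alg} and~\ref{app:analysis}. It uses no outside
results other than the inequalities of Cauchy--Schwarz, Chebyshev and
Hoeffding.

\paragraph{Discounting the heaviest vertices and edges.}
Let $T_v$ be the number of triangles through $v$. List the vertices by
decreasing $T_v$, and set aside the longest initial segment whose values
sum to at most $\gamma T$. Let $\Delta_{V,\gamma}$ be the largest $T_v$
that remains, or $0$ if none does. Define $\Delta_{E,\gamma}$ in the same
way for edges. Kallaugher and Price refine their theorem using these
parameters, and our proof gives this refinement too.

\begin{restatable}[Refined triangle estimation]{theorem}{refinedthm}
  \label{thm:refined}
  Theorem~\ref{thm:main} remains true if the inputs $\Delta_V$ and
  $\Delta_E$ are only assumed to be upper bounds on $\Delta_{V,\eps/24}$
  and $\Delta_{E,\eps/24}$.
\end{restatable}

\paragraph{Beyond triangles.}
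The same estimator counts other subgraphs. The next bound appears
in~\cite{KP17} with an additional factor of $\log M$.

\begin{restatable}[Subgraph estimation]{theorem}{generalthm}
  \label{thm:general}
  Suppose $G$ contains $M\ge1$ copies of a fixed graph on $s\ge2$
  vertices. For $1\le\ell\le s$, let $f_\ell\le1$ be a given upper bound
  on the fraction of the $M^2$ ordered pairs of copies that share exactly
  $\ell$ vertices. There is a nonadaptive sampling algorithm that
  estimates $M$ to within $\eps M$ with probability at least $1-\delta$,
  keeping
  \[
    O\left(\frac{m\log\frac1\delta}{\eps^2}\sum_{\ell=2}^{s}
    \left(f_\ell^{2/\ell}
    +f_\ell^{\frac{1}{\ell-1}}f_1^{1-\frac{1}{\ell-1}}\right)\right)
  \]
  edges in expectation.
\end{restatable}

\paragraph{Other related work.}
Our sample is essentially a single scale of the hybrid scheme
of~\cite{KP17}, and the final median-of-means and threshold steps follow
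that paper. That one vertex rate and one edge rate suffice in
insertion-only streams is due to~\cite{JK21}.

The closest precedent we know for the estimator is due to Klusowski and
Wu~\cite{KW18}. They use negative weights to reduce correlations when
counting subgraphs under neighborhood sampling, where every edge at a
sampled vertex is observed, and they obtain bounds in terms of the
maximum degree. Replacing our variables $Y$ and $Z$ by $1$ gives an
estimator of their kind. Computing a covariance by conditioning on shared
variables is standard for $U$-statistics~\cite{Hoe48}. Our contribution
is the weight~\eqref{eq:weight} for the hybrid sample, which makes it
unnecessary to learn anything about which vertices are heavy.

\section{Overview of Techniques}

\subsection{Triangle Counting Algorithm}

Suppose we may keep about a $p$ fraction of the edges. The natural first
attempt samples each vertex with probability $\sqrt p$ and keeps the
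induced subgraph. Let $X_v$ be the indicator that $v$ is sampled, scaled
to have mean $1$. A triangle $uvw$ then has the unbiased weight
$X_uX_vX_w$. However, two triangles that meet only at $v$ have covariance
$\Var(X_v)\approx1/\sqrt p$, and this is too large when $v$ lies in many
triangles.

The remedy in~\cite{KP17} is to sample such a vertex with a higher
probability $a$, and to pay for this by thinning its edges at rate
$\sqrt p/a$. With scaled indicators $Y_v$ and $Z_{uv}$ for these choices,
the triangle $t=uvw$ \emph{centered at} $v$ has the unbiased weight
\[
  H_{t,v}=Y_v\,(Z_{uv}X_u)\,(Z_{wv}X_w).
\]
This helps at $v$, but not at $u$ or $w$. It therefore seems that one
must find out which vertices to use as centers, and that is where most of
the work in~\cite{KP17} goes. A first conceptual pass estimates each
$T_v$, three lemmas bound its errors, these errors are carried through
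separate variance calculations for light and heavy vertices, and the two
passes are then merged into one.

We instead use all three centers. If we fix the variables at $v$ and
average over the others, the sum $H_{t,u}+H_{t,v}+H_{t,w}$ becomes
$Y_v+2X_v$. The unwanted part $2X_v$ is exactly what $2X_uX_vX_w$ becomes
under the same averaging. So we subtract it:
\[
  W_t=H_{t,u}+H_{t,v}+H_{t,w}-2X_uX_vX_w .
\]
This weight has mean $3-2=1$. Two triangles that meet only at $v$ now
have covariance $\Var(Y_v)=1/a-1$, whichever vertex $v$ is. Pairs of
triangles that share one, two and three vertices contribute to the
variance, respectively, at most a constant times
\[
  T\Delta_V\left(\frac1a-1\right),\qquad
  \frac{T\Delta_E}{p},\qquad
  \frac{Ta}{p^2}.
\]
Making all three $O(T^2)$, subject to $a\ge\sqrt p$, gives the three
terms of Theorem~\ref{thm:main}.

\subsection{Algorithm for General Constant-Size Subgraphs}

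For a set $S$ of any size, we add the $|S|$ centered weights and subtract
$|S|-1$ times the vertex-sampling weight. Averaging out a vertex of $S$
then leaves the same expression for the smaller set. This identity
handles all overlap patterns at once, so we use it for triangles as well.

\appendix

\section{Algorithm}\label{app:alg}

\subsection{Definitions}

Set
\begin{equation}\label{eq:params}
  p=\frac{1}{\Tg^{2/3}}+\frac{\sqrt{\Delta_V}}{\Tg}+\frac{\Delta_E}{\Tg},
  \qquad
  a=\min\{1,\;p^2\Tg\}.
\end{equation}
If $p\ge1$, we keep every edge and count exactly. So assume $p<1$. Since
$p^{3/2}\Tg\ge1$, we have $\sqrt p\le a\le1$.

A \emph{coin of rate $r$} equals $1/r$ with probability $r$ and $0$
otherwise. It has mean $1$ and second moment $1/r$. We identify a
triangle with its vertex set.

\subsection{Procedure}

For every vertex $v$ and every unordered pair $uv$ of distinct vertices,
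draw independent coins
\[
  X_v\text{ of rate }\sqrt p,\qquad
  Y_v\text{ of rate }a,\qquad
  Z_{uv}\text{ of rate }\sqrt p/a .
\]
Keep an edge $uv$ if any of $X_uX_v$, $\;Y_uZ_{uv}X_v$, $\;X_uZ_{uv}Y_v$
is nonzero. For $S\subseteq V$, define
\begin{equation}\label{eq:weight}
  W_S=X_S+\sum_{v\in S}\left(H_{S,v}-X_S\right),
  \quad\text{where}\quad
  X_S=\prod_{u\in S}X_u,\quad
  H_{S,v}=Y_v\prod_{u\in S\setminus\{v\}}Z_{uv}X_u .
\end{equation}
In particular $W_\emptyset=1$ and $W_{\{v\}}=Y_v$. The estimate
$\overline T$ is the sum of $W_t$ over the triangles $t$ whose three
edges were kept.

\subsection{Final Output}

Let $C$ be a sufficiently large absolute constant, and let $g$ be the
least odd integer that is at least $C\ln\frac1\delta$. Run $g$ blocks of
$\lceil C/\eps^2\rceil$ independent copies of the procedure in parallel.
Average $\overline T$ within each block, and let $\widehat T$ be the
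median of these averages. If $\widehat T<\Tg/8$, report that $\Tg>T$.
Otherwise return $\widehat T$.

\section{Analysis}\label{app:analysis}

\subsection{The Weights}

The three lemmas of this subsection hold for any $p$ and $a$ with
$0<\sqrt p\le a\le1$.

\begin{lemma}\label{lem:sample}
  Each edge is kept with probability at most $3p$. If $W_S\ne0$, then
  every edge with both ends in $S$ is kept.
\end{lemma}
\begin{proof}
  Each of the three products in the sampling rule is nonzero with
  probability $p$. If $W_S\ne0$, then $X_S$ or some $H_{S,v}$ is nonzero.
  For every pair in $S$, that term has one of the pair's three products
  as a factor.
\end{proof}

\begin{lemma}\label{lem:cov}
  For all $S,S'\subseteq V$, we have $\E[W_S]=1$ and
  $\Cov(W_S,W_{S'})=\Var(W_{S\cap S'})$.
\end{lemma}
\begin{proof}
  The \emph{coins of} a set $I$ are the $X_u$, $Y_u$ and $Z_{uv}$ with
  $u,v\in I$. Let $I\subseteq S$ and take expectations conditioned on the
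  coins of $I$. In a product of distinct coins, this replaces every other
  coin by $1$. So $X_S$ becomes $X_I$, while $H_{S,v}$ becomes $H_{I,v}$
  if $v\in I$ and $X_I$ if $v\notin I$. The summands
  of~\eqref{eq:weight} with $v\notin I$ therefore vanish, leaving
  \[
    \E[W_S\mid\text{coins of }I]=W_I .
  \]
  Taking $I=\emptyset$ gives $\E[W_S]=1$. Now take $I=S\cap S'$. Any coin
  that occurs in both $W_S$ and $W_{S'}$ is a coin of $I$, so the two
  weights are independent given the coins of $I$. Hence
  $\E[W_SW_{S'}]=\E[W_I^2]$, and we subtract $1$ from both sides.
\end{proof}

\begin{lemma}\label{lem:moment}
  If $|S|=1$, then $\Var(W_S)=1/a-1$. If $|S|=\ell\ge2$, then
  $\Var(W_S)\le(2\ell-1)^2a^{\ell-2}/p^{\ell-1}$.
\end{lemma}
\begin{proof}
  The first claim holds because $W_{\{v\}}=Y_v$. For the second,
  independence and $a\ge\sqrt p$ give
  \[
    \E[H_{S,v}^2]=\frac1a\left(\frac ap\right)^{\ell-1}
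    =\frac{a^{\ell-2}}{p^{\ell-1}},
    \qquad
    \E[X_S^2]=\frac{1}{p^{\ell/2}}\le\frac{a^{\ell-2}}{p^{\ell-1}} .
  \]
  As $W_S$ is the sum of the $\ell$ terms $H_{S,v}$ and $\ell-1$ copies
  of $-X_S$, Cauchy--Schwarz gives the claimed bound even for
  $\E[W_S^2]$.
\end{proof}

\subsection{The Estimate}

\begin{lemma}\label{lem:var}
  Let $F$ be a set of triangles with at most $\Delta_V$ through any
  vertex and at most $\Delta_E$ through any edge. With $p$ and $a$ as
  in~\eqref{eq:params},
  $\Var\left(\sum_{t\in F}W_t\right)\le55\,|F|\,\Tg$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:params},
  \[
    \Delta_V\le p^2\Tg^2,\qquad
    \frac1a-1\le\frac{1}{p^2\Tg},\qquad
    \Delta_E\le p\Tg,\qquad
    a\le p^2\Tg .
  \]
  A triangle $t\in F$ shares exactly one vertex with at most $3\Delta_V$
  members of $F$, exactly two with at most $3\Delta_E$, and three only
  with itself. Disjoint triangles have covariance $0$. So by
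  Lemmas~\ref{lem:cov} and~\ref{lem:moment},
  \[
    \sum_{t'\in F}\Cov(W_t,W_{t'})
    \le3\Delta_V\left(\frac1a-1\right)+3\Delta_E\cdot\frac9p+\frac{25a}{p^2}
    \le(3+27+25)\,\Tg .
  \]
  Now sum over $t\in F$.
\end{proof}

We use Hoeffding's inequality~\cite{Hoe63} in the following form. If $g$
independent events each have probability at most $\frac12-\gamma$, where
$\gamma>0$, then the probability that at least half of them occur is at
most $e^{-2\gamma^2g}$.

\mainthm*
\begin{proof}
  The sampling rule depends only on the coins, so it is nonadaptive. By
  Lemma~\ref{lem:sample}, each of the $O(\eps^{-2}\log\frac1\delta)$
  copies keeps at most $3pm$ edges in expectation, as required.

  If $T=0$, then $\widehat T=0$ and the algorithm correctly reports that
  $\Tg>T$. So let $T>0$. By Lemma~\ref{lem:sample}, $\overline T$ equals
  the sum of $W_t$ over \emph{all} triangles of $G$. By
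  Lemmas~\ref{lem:cov} and~\ref{lem:var}, it has mean $T$ and variance at
  most $55T\Tg$. Put $\eta=\frac\eps4(T\Tg)^{1/2}$. By Chebyshev's
  inequality, a block average differs from $T$ by more than $\eta$ with
  probability at most $880/C\le1/4$. So $|\widehat T-T|\le\eta$ except
  with probability $e^{-g/8}\le\delta$. When this inequality holds:
  \begin{itemize}
    \item If $T\ge\Tg$, then $\widehat T\ge3T/4\ge\Tg/8$, so a number is
      returned.
    \item If $T\ge\Tg/16$, then $\eta\le\eps T$, so any number returned
      is within $\eps T$ of $T$.
    \item If $T<\Tg/16$, then $\widehat T\le T+\eta<\Tg/8$, so the
      algorithm reports that $\Tg>T$.\qedhere
  \end{itemize}
\end{proof}

\section{Refining the Upper Bound}

The weight of a triangle does not depend on the rest of the graph. We can
therefore bound the contribution of a few exceptional triangles
separately, without changing the algorithm.

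\refinedthm*
\begin{proof}
  The cost and the case $T=0$ are as before, so let $T>0$. Let $B$
  consist of the triangles that use a vertex or edge set aside in the
  definition of $\Delta_{V,\eps/24}$ or $\Delta_{E,\eps/24}$, and let $F$
  consist of the other triangles. Then $|B|\le\eps T/12$, and
  Lemma~\ref{lem:var} applies to $F$. Write $\overline T-T=R+P-N$, where
  \[
    R=\sum_{t\in F}(W_t-1),\qquad
    P=\sum_{t\in B}\sum_{v\in t}H_{t,v},\qquad
    N=\sum_{t\in B}(2X_t+1).
  \]
  Here $R$ has mean $0$ and variance at most $55T\Tg$. By Chebyshev's
  inequality, its block average exceeds $\frac{\eps}{16}(T\Tg)^{1/2}$ in
  absolute value with probability at most $55\cdot256/C\le1/12$. Each of
  $P$ and $N$ is nonnegative with mean $3|B|\le\eps T/4$. By Markov's
  inequality, each has a block average above $3\eps T/4$ with probability
  at most $1/3$.

  Put $\eta=\frac34\eps T+\frac{\eps}{16}(T\Tg)^{1/2}$. A block average
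  of $\overline T$ thus lies above $T+\eta$ with probability at most
  $5/12$, and below $T-\eta$ with probability at most $5/12$. Applying
  Hoeffding's inequality to each side separately gives
  $|\widehat T-T|\le\eta$ except with probability $2e^{-g/72}\le\delta$.

  We finish with the same three cases. If $T\ge\Tg$, then
  $\widehat T\ge3T/16\ge\Tg/8$. If $T\ge\Tg/16$, then $\eta\le\eps T$. If
  $T<\Tg/16$, then $\widehat T\le T+\eta<7\Tg/64+\Tg/64=\Tg/8$.
\end{proof}

\section{Counting Constant-Size Subgraphs}

\generalthm*
\begin{proof}
  Let $p$ be the sum over $\ell$ in the statement. It is positive because
  $f_s\ge1/M$. If $p\ge1$, keep every edge. Otherwise sample as in
  Appendix~\ref{app:alg} with this $p$ and with $a=\max\{\sqrt p,f_1\}$.
  Let $\overline M$ be the sum of $W_{V(A)}$ over the copies $A$ whose
  edges were all kept.

  By Lemma~\ref{lem:sample}, at most $3pm$ edges are kept in expectation,
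  and $\overline M$ equals the same sum taken over all copies in $G$. By
  Lemmas~\ref{lem:cov} and~\ref{lem:moment}, $\E[\overline M]=M$ and
  \[
    \frac{\Var(\overline M)}{M^2}
    \le\frac{f_1}{a}
    +\sum_{\ell=2}^{s}(2\ell-1)^2\,\frac{f_\ell\,a^{\ell-2}}{p^{\ell-1}} .
  \]
  We have $f_1/a\le1$. The ratio $f_\ell a^{\ell-2}/p^{\ell-1}$ equals
  $f_\ell/p^{\ell/2}$ if $a=\sqrt p$, and
  $f_\ell f_1^{\ell-2}/p^{\ell-1}$ if $a=f_1$. Both are at most $1$ by the
  choice of $p$. Hence $\Var(\overline M)=O(s^3M^2)$. By the inequalities
  of Chebyshev and Hoeffding, the median of $O(\log\frac1\delta)$
  averages, each of $O(s^3/\eps^2)$ independent copies of $\overline M$,
  is within $\eps M$ of $M$ with probability at least $1-\delta$.
\end{proof}

\end{document}
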